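\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title[Shuffle algebras of paths]{Shuffle algebras of paths and\\ short products of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shuffle algebras, Hausdorff series, noncommutative symmetric functions,
iterated integrals, product formulas}
\subjclass{16T30, 17B01, 05E05, 12H05}

\begin{document}

\begin{abstract}
The generating series of the iterated integrals of a path agrees, up to any given
degree $p$, with a finite product of exponentials of the generators. We determine the
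least number of factors, up to a quasi-polynomial, for every monotone path. It is
governed by the Hilbert function of the image of the shuffle algebra in the functions
on the path. The proof rests on a general property of characters of shuffle algebras:
a character which is a short linear combination of products of exponentials is itself
a short product.

Polynomially many factors suffice for exponential polynomials. Exponentially many are
needed for a monotone analytic path whose iterated integrals have infinite transcendence
degree. For a monotone algebraic arc, the number is polynomial if the curve is rational
with at most two places at infinity, and exponential in all other cases.
\end{abstract}

\maketitle

\section*{Introduction}

Products of exponentials $e^{a_1x_{i_1}}\cdots e^{a_mx_{i_m}}$ are the simplest
characters of a shuffle algebra. Their logarithms are given by the Hausdorff series,
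whose coefficients were computed by Goldberg. Foissy, Patras and Thibon \cite{FPT}
derive his formula by regarding such a product as the generating series of the
noncommutative complete symmetric functions.

Applications usually raise the inverse problem. One is given a character, most often a
time-ordered exponential, that is, the signature of a path. One looks for a short
product which agrees with it up to degree $p$. This is the problem of splitting methods
and Trotter--Suzuki formulas \cite{BCM}, and that of realizing a truncated signature by
a polygon \cite{AFS}. A solution always exists, by Chow's theorem, and a count of
parameters shows that a generic character needs exponentially many factors. Neither fact
tells how many factors a given path needs.

This article answers the question for all paths which are monotone in some direction.
Let $h(j)$ be the dimension of the space of functions on the path spanned by its
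iterated integrals of length at most $j$. For $p=2j+1\ge 3$ and $d$ generators, the least
number $\ell_p$ of factors satisfies (Theorem \ref{main})
$$
\frac{h(j)}{j+1}\ \le\ \ell_p\ \le\ \bigl(d\,p\,h(j)\bigr)^{O(\log p)},
$$
with an absolute implied constant. The minimal size of a solution of exponentially many
polynomial equations is thus controlled by the rank of one Gram matrix. This is a
noncommutative counterpart of the classical bounds on the number of nodes of a cubature
formula \cite{Stroud}. The lower bound is proved as in that theory, and the substance of
the theorem is the upper bound.

Its proof uses a second result (Theorem \ref{equiv}). Linear combinations of products,
or multi-product formulas, are a standard way of reaching high orders cheaply
\cite{Chin}, \cite[Section 9.1]{BCM}. We show that, whatever the character, they save at
most a factor polynomial in $p$ over single products. The last two sections apply these
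theorems to analytic paths. For instance, the path $(t,f(t))$ needs polynomially many
factors when $f(t)=\sin t$, and exponentially many when $f(t)=e^{-t^2}$ or
$f(t)=1/(1+t^2)$. Algebraic arcs are classified completely (Theorem \ref{alg}).

The closest earlier work that we know deals with a straight segment or with generic
signatures. For the segment, the constructions of Suzuki \cite{Suzuki} and Yoshida
\cite{Yoshida} have length exponential in $p$, and the related analytic question of the
cost of a prescribed precision is studied in \cite{MDK}. The varieties of signatures of
polygons are studied in \cite{AFS}.

Our results are formal. The order of approximation is the degree in the generators, the
path being fixed, and we give no norm estimate for the remainders. We do not know
whether the exponent $O(\log p)$ can be replaced by a constant.

\section{Characters of the shuffle algebra and paths}

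Let $X=\{x_1,\dots,x_d\}$. For $f\in\R\<\<X\>\>$, we write $\<f,u\>$ for the coefficient
of a word $u$, extended linearly in $u$, and $f_n$ for the component of degree $n$. The
notation $f\equiv_p f'$ means that $f_n=f'_n$ for $n\le p$.

The characters of the shuffle product $\sh$ are the grouplike series for the coproduct
which makes the letters primitive. They are the exponentials of Lie series. We refer to
\cite{Reutenauer} for these notions.

\begin{defi}
A \emph{product of length $m\ge 0$} is a series $e^{a_1x_{i_1}}\cdots e^{a_mx_{i_m}}$
with real $a_k$. For a grouplike series $g$, we denote by $\ell_p(g)$ the least length of
a product $w$ such that $g\equiv_p w$. For any series $f$, we denote by $\Lambda_p(f)$ the
least sum of the lengths of products $w_1,\dots,w_r$ such that
$f\equiv_p\sum c_iw_i$ for some real $c_i$.
\end{defi}

Let $\delta_\lambda$ be the algebra endomorphism which multiplies $f_n$ by $\lambda^n$.
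Both $\delta_\lambda$ and inversion send a product to a product of the same length. By
Lagrange interpolation, there are constants $c_{n,\lambda}$, depending on $p$ but not on
$f$, such that
\begin{equation}\label{vand}
f_n\equiv_p\sum_{\lambda=0}^{p}c_{n,\lambda}\,\delta_\lambda(f)\qquad(0\le n\le p).
\end{equation}

A \emph{path} is a Lipschitz map $\gamma=(\gamma_1,\dots,\gamma_d):[0,1]\to\R^d$. Let
$g(t)$ be the solution of
$$
dg(t)=g(t)\sum_{r=1}^d x_r\,d\gamma_r(t),\qquad g(0)=1.
$$
Its coefficients are the iterated integrals of $\gamma$, and it is grouplike. The
\emph{signature} of $\gamma$ is $g(1)$, and we set $\ell_p(\gamma):=\ell_p(g(1))$. A
product of length $m$ is the signature of a path made of $m$ segments parallel to the
axes.

\begin{defi}
Let $V_j$ be the span of the functions $t\mapsto\<g(t),u\>$, where $u$ runs over the
words of length at most $j$. The \emph{Hilbert function} of $\gamma$ is
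$h(j):=\dim V_j$. The path is \emph{monotone} if some linear combination
$y=\sum\xi_r\gamma_r$ is strictly increasing.
\end{defi}

The union of the $V_j$ is a quotient of the shuffle algebra. We have
\begin{equation}\label{filt}
V_iV_j\subset V_{i+j},\qquad \int_0^{\,\cdot}V_j\,d\gamma_r\subset V_{j+1}.
\end{equation}
The path attached to an equation $U'=U(A+b(t)B)$ is monotone, since one of its
coordinates is the time.

\begin{prop}\label{lower}
For a monotone path, $h(j)\le (j+1)\,\Lambda_{2j+1}(g(1))$.
\end{prop}

Let $\xi=\sum\xi_rx_r$. With a series $f$, associate the bilinear form
$$
B_f(u,v):=\<f,(u\sh v)\,\xi\>
$$
on the span of the words of length at most $j$. It is linear in $f$ and involves only the
components of degree at most $2j+1$. If $f$ is the signature of a path, monotone or not,
then
$$
B_f(u,v)=\int_0^1\<g(t),u\>\<g(t),v\>\,dy(t).
$$
For a monotone path, $dy$ is a positive measure of full support, so that $B_f$ has rank
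$h(j)$. Along a segment, the functions $\<g(t),u\>$ are polynomials of degree at most $j$
in an affine parameter. Hence $B_w$ has rank at most $m(j+1)$ for a product $w$ of length
$m$. The proposition follows from the subadditivity of the rank.

\section{A finite alphabet for the exponential}

This section is preparatory. Recall that the algebra $\Sym$ of noncommutative symmetric
functions is freely generated by elements $S_n$ of degree $n\ge1$ \cite{NCSF1}. We set
$\sigma(s):=1+\sum_{n\ge 1}s^nS_n$.

\begin{prop}\label{alphabet}
For every $p\ge1$, there are real numbers $s_1,\dots,s_m$ and signs
$\varepsilon_1,\dots,\varepsilon_m$, with $m\le 8p^6$, such that
$$
\exp(S_1)\equiv_p\sigma(s_1)^{\varepsilon_1}\cdots\sigma(s_m)^{\varepsilon_m}.
$$
\end{prop}

Two known ideas enter the proof. The first is to let an alphabet depend on a parameter
$q$ and to compare $q=1$ with roots of unity, as is done for the $(1-q)$-transform and
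Klyachko's idempotent in \cite{KLT}. The second is the cancellation by parity of
trigonometric polynomials which underlies Uhrig's decoupling sequences \cite{Uhrig,YL}.
We use it in the following form.

Until the end of the section, we compute in $\Sym\otimes\C$ modulo the terms of degree
greater than $p$. A Laurent polynomial has \emph{width} at most $k$ if its exponents lie
in $[-k,k]$.

\begin{lemma}\label{transport}
Let $T(w)=1+\sum_{n=1}^pT_n(w)$, where $T_n$ is a Laurent polynomial of width at most
$\rho n$ whose coefficients have degree $n$. Let $q\in\C^*$ satisfy $q^k\ne1$ for
$1\le k\le\rho p$, and assume that $T(q^{-1}w^{-1})=T(w)^{-1}$. Then there is a series
$G(w)=1+\sum G_n(w)$ of the same form such that
$$
G(1)=1,\qquad G(w^{-1})=G(w),\qquad G(qw)=G(w)T(w).
$$
In particular, $T(w)T(qw)\cdots T(q^{N-1}w)=1$ whenever $q^N=1$.
\end{lemma}

Assume that $\tilde G=1+G_1+\dots+G_{n-1}$ has been constructed, and satisfies the three
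identities in degrees less than $n$. With $G_0=1$, set
$$
E(w):=\sum_{i<n}G_i(w)T_{n-i}(w)=\sum_{|k|\le\rho n}E_kw^k.
$$
Then $\tilde G(w)T(w)\tilde G(qw)^{-1}\equiv_n1+E(w)$. The substitution
$w\mapsto q^{-1}w^{-1}$ inverts the left-hand side, so that $E_{-k}=-q^{-k}E_k$ for all
$k$. In particular $E_0=0$. Therefore
\begin{equation}\label{rec}
G_n(w):=\sum_{k=1}^{\rho n}\frac{E_k}{q^k-1}\,(w^k+w^{-k}-2)
\end{equation}
satisfies $G_n(qw)-G_n(w)=E(w)$, which is the third identity in degree $n$. The first two
are clear. Finally, the product in the statement telescopes to $G(w)^{-1}G(q^Nw)$. This
proves the lemma.

\medskip

Let us now prove Proposition \ref{alphabet}. We may assume that $p\ge2$. The series
$$
U(s):=\sigma(s/2)\,\sigma(-s/2)^{-1}=1+sS_1+\cdots
$$
satisfies $U(-s)=U(s)^{-1}$, and its component of degree $n$ is proportional to $s^n$.
With $[k]_q=1+q+\dots+q^{k-1}$, set
$$
z(q):=\prod_{k=1}^p[k]_q\,[k]_{q^{-1}},\qquad c(w):=w+w^{-1},\qquad
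\kappa:=\frac{p(p-1)}2+1,
$$
and
$$
T^q(w):=U\bigl(z(q)(c(qw)-c(w))\bigr)=U\bigl(z(q)(q-1)(w-q^{-1}w^{-1})\bigr).
$$
When $q$ is not a root of unity, Lemma \ref{transport} applies to $T^q$ with $\rho=1$ and
gives a series $G^q(w)$.

We claim that, for $n\ge1$, $G^q_n(w)$ is a Laurent polynomial in $q$ of width at most
$\kappa n$ which vanishes at $q=-1$. Indeed, the argument of $U$ has width at most
$\kappa$ in $q$. By induction, each $E_k$ in \eqref{rec} is a Laurent polynomial in $q$ of
width at most $\kappa n$, and it is divisible by $z(q)(q-1)$. Since $k\le p$, it is
divisible by $q^k-1=(q-1)[k]_q$. The quotient still has width at most $\kappa n$ and is
still divisible by $[2]_{q^{-1}}$, whence the claim.

The identity $G^q(qw)=G^q(w)T^q(w)$ now makes sense, and holds, for all $q\ne0$. Its
derivative with respect to $q$ at $q=1$ reads
$$
w\,\partial_wG^1(w)=G^1(w)\,z(1)(w-w^{-1})S_1,
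$$
so that $G^1(w)=\exp\bigl(z(1)(c(w)-2)S_1\bigr)$.

Choose a prime $N$ with $\kappa p<N\le2\kappa p\le p^3$. It is odd. Let
$\omega=e^{2i\pi/N}$ and $P(q):=G^q(\omega)$. We know $P$ at all the $2N$-th roots of
unity:
\begin{itemize}
\item $P(1)=\exp(\tau S_1)$, where $\tau=z(1)(c(\omega)-2)$ is real and nonzero.
\item $P(-1)=1$.
\item If $q^{2N}=1$ and $q\ne\pm1$, then $\omega=q^k$ for some $1\le k<2N$, and
$P(q)=T^q(1)T^q(q)\cdots T^q(q^{k-1})$. As $z$ and $c$ are real on the unit circle, this
is a product of at most $4N$ factors $\sigma(s)^{\pm1}$ with $s$ real.
\end{itemize}

Let $a^2=-\omega$. We apply Lemma \ref{transport} a second time, with $q=\omega$,
$\rho=\kappa$ and $T(w)=P(aw)P(a\omega^{-1}w^{-1})^{-1}$. At $w=a^{-1}$, it gives
$$
\prod_{0\le k<N}^{\longrightarrow}P(\omega^k)\,P(-\omega^{-k})^{-1}=1 .
$$
Since $N$ is odd, $P(1)$ occurs exactly once in this relation. Hence $\exp(\tau S_1)$ is a
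product of at most $8N^2\le 8p^6$ factors $\sigma(s)^{\pm1}$. It remains to replace each
$S_n$ by $\tau^{-n}S_n$.

\section{Linear combinations of products}

The logarithm of a character is a linear function of that character. This is why linear
combinations can be converted into products.

Let $*$ be the convolution product of linear endomorphisms of $\R\<\<X\>\>$, let
$\mathsf a$ be the antipode, and let $Y$ be the degree operator. We shall use the Eulerian
idempotent $e_1=\log^*(\mathrm{Id})$ and the Dynkin operator $D=\mathsf a*Y$, see
\cite{Reutenauer,PR}. Both are linear and preserve the degree. Their definitions give at
once
$$
e_1(w)=\log w,\qquad D(w)=w^{-1}Y(w),\qquad D(L)=Y(L),
$$
for $w$ grouplike and $L$ a Lie series.

\begin{theo}\label{equiv}
Let $p\ge1$. For every Lie series $L$ and every grouplike series $g$,
$$
\ell_p(e^L)\le16\,p^7\,\Lambda_p(L),\qquad
\Lambda_p(g)\le\ell_p(g)\le16\,p^9\,\Lambda_p(g).
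$$
\end{theo}

Write $L\equiv_p\sum c_iw_i$, where the $w_i$ have total length $\Lambda=\Lambda_p(L)$.
We have $L\equiv_p\sum_{n=1}^pD(L_n)/n$ and $D(1)=0$. By \eqref{vand}, there are therefore
real numbers $b_v$ such that
$$
L\equiv_p\sum_v b_v\,v^{-1}Y(v),
$$
where $v$ runs over the products $\delta_\lambda(w_i)$, $1\le\lambda\le p$. Choose any
order on these products, and set
$$
C(s):=\prod_v v^{-1}\,\delta_{1+b_vs}(v).
$$
For every real $s$, this is a product of length $2p\Lambda$. Moreover $C(0)=1$ and
$C'(0)=\sum b_v\,v^{-1}Y(v)\equiv_pL$.

The component of degree $n$ of $C(s)$ is a polynomial of degree at most $n$ in $s$. Thus
$C(s)=1+\sum s^nC^{(n)}$, where $C^{(n)}$ has no term of degree less than $n$. The
substitution $S_n\mapsto C^{(n)}$ is then a realization of $\Sym$ which respects the
relation $\equiv_p$ and sends $\sigma(s)$ to $C(s)$. Proposition \ref{alphabet} gives
$$
e^L\equiv_pC(s_1)^{\varepsilon_1}\cdots C(s_m)^{\varepsilon_m},\qquad m\le 8p^6,
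$$
which proves the first inequality.

Assume now that $g\equiv_p\sum c_iw_i$, with total length $\Lambda_p(g)$. Applying $e_1$,
we get
$$
\log g\equiv_p\sum_ic_i\log w_i\equiv_p\sum_ic_i\sum_{k=1}^p\frac{(-1)^{k-1}}k\,(w_i-1)^k.
$$
The right-hand side is a linear combination of the $w_i^k$, $0\le k\le p$. Hence
\begin{equation}\label{log}
\Lambda_p(\log g)\le p^2\,\Lambda_p(g),
\end{equation}
and the upper bound on $\ell_p(g)$ follows from the first inequality. The lower bound is
trivial.

\begin{cor}
Let $H=\sum H_n=\log(e^{x_1}\cdots e^{x_d})$ be the Hausdorff series. For arbitrary real
numbers $a_n$, we have $\ell_p\bigl(\exp\sum a_nH_n\bigr)\le16\,d\,p^{10}$.
\end{cor}

Indeed, $\Lambda_p(H)\le dp^2$ by \eqref{log}, so that $\Lambda_p(\sum a_nH_n)\le dp^3$ by
\eqref{vand}.

\section{Length and the Hilbert function}

We come to the main result.

\begin{theo}\label{main}
For every path $\gamma$ in $\R^d$ and every $p\ge1$,
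$$
\ell_p(\gamma)\ \le\ \prod_{k=1}^{\lfloor\log_2p\rfloor+1}
512\,d\,p^{12}\;h\bigl(\lfloor p/2^k\rfloor\bigr)^2 .
$$
If $\gamma$ is monotone and $p\ge 2j+1$, then $\ell_p(\gamma)\ge h(j)/(j+1)$.
\end{theo}

The second assertion follows from Proposition \ref{lower}. For the first one, we treat all
the initial parts of the path together. Let
$$
M_p:=\max\bigl(1,\ \sup\nolimits_t\ell_p(g(t))\bigr),
$$
so that $M_0=1$. It is enough to prove that, for $p\ge1$ and $j=\lfloor p/2\rfloor$,
\begin{equation}\label{doubling}
M_p\le512\,d\,p^{12}\,h(j)^2\,M_j.
\end{equation}

Let $h=h(j)$. Choose times $t_1,\dots,t_h$ such that evaluation at these times is an
isomorphism from $V_j$ to $\R^h$, and let $\varphi_1,\dots,\varphi_h\in V_j$ be the
corresponding Lagrange basis. For every $s$, we have
\begin{equation}\label{interp}
g(s)\equiv_j\sum_{i=1}^h\varphi_i(s)\,g(t_i),\qquad
g(s)^{-1}\equiv_j\sum_{l=1}^h\varphi_l(s)\,g(t_l)^{-1}.
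\end{equation}
The first congruence holds coefficient by coefficient. The second one is its image under
the antipode, which is linear and inverts grouplike series.

Fix $t$, and choose products $w,w_1,\dots,w_h$ of length at most $M_j$ such that
$w\equiv_jg(t)$ and $w_i\equiv_jg(t_i)$. Let $1\le n\le p$. Since $p\le2j+1$, we can write
$n=a+1+b$ with $0\le a,b\le j$. In an iterated integral of length $n$, let us integrate
last with respect to the variable of rank $a+1$. This gives
$$
g(t)_n=\sum_{r=1}^d\int_0^tg(s)_a\;x_r\;\bigl(g(s)^{-1}g(t)\bigr)_b\;d\gamma_r(s).
$$
Only components of degree at most $j$ occur on the right. By \eqref{interp},
$$
g(t)_n=\sum_{r,i,l}\Bigl(\int_0^t\varphi_i\varphi_l\,d\gamma_r\Bigr)\;
(w_i)_a\;x_r\;(w_l^{-1}w)_b .
$$
Now apply \eqref{vand} to each of the three factors, viewing $x_r$ as the component of
degree one of $e^{x_r}$. Up to degree $p$, every $g(t)_n$ becomes a linear combination of
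the products
$$
\delta_\lambda(w_i)\;e^{\mu x_r}\;\delta_\nu(w_l^{-1}w),\qquad 0\le\lambda,\mu,\nu\le p.
$$
This family does not depend on $n$. It has $d\,h^2(p+1)^3$ members, each of length at most
$3M_j+1\le4M_j$. Therefore
$$
\Lambda_p(g(t))\le32\,d\,p^3h^2M_j .
$$
As $g(t)$ is grouplike, Theorem \ref{equiv} yields \eqref{doubling}, and the theorem is
proved.

\medskip

Cutting words in the middle is the usual way of converting a branching program into a
formula \cite{Nisan}. Applied to linear combinations alone, it would square the number of
terms at each step. Theorem \ref{equiv} avoids this, because it brings us back to a single
product each time.

\begin{cor}\label{growth}
For a monotone path, $\ell_p(\gamma)$ is bounded by a quasi-polynomial
$\exp((\log p)^{O(1)})$ if and only if $h(p)$ is. The same holds for the bound
$\exp(o(p))$, and for the bound $\exp(O(p^\alpha))$ when $0<\alpha\le1$.
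\end{cor}

This follows by taking logarithms in Theorem \ref{main}. Since $h(j)\le(d+1)^j$, we always
have $\ell_p(\gamma)\le e^{O(p)}$. We shall say that $\gamma$ has \emph{exponential length}
if $\ell_p(\gamma)\ge c^p$ for some $c>1$ and all large $p$, and \emph{polynomial length}
if $\ell_p(\gamma)\le p^{O(1)}$.

\section{Exponential polynomials}

When the path has a discretization which depends simply on the step, Theorem \ref{equiv}
needs to be applied only once. The discretization below is the one used in extrapolation
methods \cite{Chin}.

\begin{theo}\label{exppoly}
A path whose coordinates are linear combinations of functions $t^ke^{\lambda t}$, with
$k\in\mathbb N$ and $\lambda\in\C$, has polynomial length.
\end{theo}

Let $\lambda_1,\dots,\lambda_r$ be the frequencies which occur in $\gamma$, and let $e$ be
the largest exponent of $t$. Let $F_k$ be the set of sums of at most $k$ frequencies, so
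that $0\in F_k$ and $|F_k|\le(k+1)^r$. For real $t$ and $u$, set
$$
W(t,u):=\prod_{1\le i\le d}^{\longrightarrow}e^{(\gamma_i(t+u)-\gamma_i(t))x_i},\qquad
\Pi_n(u):=\prod_{0\le k<n}^{\longrightarrow}W(ku,u).
$$
We truncate all series after degree $p$. Let $\mathcal E$ be the linear span of all the
$\Pi_n(u)$. It is closed, and $\Pi_n(1/n)$ tends to $g(1)$. Hence $g(1)\in\mathcal E$.

Fix first $u$. As a function of $n$, the coefficient in $\Pi_n(u)$ of a word of length $k$
has the form
$$
\sum_{\lambda\in F_k}Q_\lambda(n)\,e^{\lambda un},\qquad\deg Q_\lambda\le k(e+1).
$$
This follows by induction on $k$ from $\Pi_{n+1}-\Pi_n=\Pi_n\,(W(nu,u)-1)$, because
summation over $n$ raises the degree of $Q_\lambda$ by at most one and adds a constant. The
sequence $\Pi_n(u)$ therefore satisfies a monic linear recurrence of order
$R:=|F_p|\,(p(e+1)+1)$. So $\mathcal E$ is spanned by the $\Pi_n(u)$ with $n<R$.

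Fix now $n<R$. The coefficients of $\Pi_n(u)$ are polynomials of degree at most $p$ in the
$\gamma_i(ku)$, $0\le k\le n$. As functions of $u$, they are linear combinations of the
$$
u^ae^{(m_1\lambda_1+\dots+m_r\lambda_r)u},\qquad 0\le a\le ep,\quad0\le m_i\le pR.
$$
It follows that $\dim\mathcal E\le R\,(ep+1)(pR+1)^r$.

Thus $\mathcal E$ has a basis made of $p^{O(1)}$ products of length at most $dR=p^{O(1)}$.
This gives $\Lambda_p(g(1))\le p^{O(1)}$, and we conclude by Theorem \ref{equiv}.

\section{Analytic and algebraic paths}

In this section, $\gamma$ is monotone and analytic in a neighbourhood of $[0,1]$. Let
$\mathcal M$ be the field of germs of meromorphic functions along $[0,1]$, with the
derivation $\partial=d/dy$. Its field of constants is $\C$. We complexify the spaces $V_j$,
which does not change their dimensions, and set
$$
\A:=\bigcup_jV_j\subset\mathcal M,\qquad\Omega:=\sum_{r=1}^d\A\,\partial\gamma_r .
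$$
Thus $\A$ is the algebra of iterated integrals of $\gamma$. We have $\A\subset\Omega$ since
$\partial y=1$, and every element of $\Omega$ has its primitives in $\A$.

We shall use the following criterion of Deneufch\^atel, Duchamp, Hoang Ngoc Minh and
Solomon \cite[Theorem 1]{DDMS}. Let $K$ be a differential subfield of $\mathcal M$
containing $\C$, and let $f_1,f_2\in K$ be linearly independent over $\C$ modulo
$\partial K$. Then the iterated integrals of all the words in $f_1\,dy$ and $f_2\,dy$ are
linearly independent over $K$.

\begin{lemma}\label{two}
If, for some differential subfield $K$ of $\mathcal M$ containing $\C$, the image of
$K\cap\Omega$ in $K/\partial K$ has dimension at least two, then $\gamma$ has exponential
length.
\end{lemma}

Choose $f_1,f_2\in K\cap\Omega$ independent modulo $\partial K$, and $c$ such that both lie
in $\sum_rV_{c-1}\partial\gamma_r$. By \eqref{filt}, their $2^k$ iterated integrals of
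length $k$ belong to $V_{ck}$. Hence $h(ck)\ge2^k$, and Theorem \ref{main} applies.

\begin{theo}\label{trdeg}
If $\A$ has infinite transcendence degree over $\C$, then $\gamma$ has exponential length.
\end{theo}

Assume that the length is not exponential, so that Lemma \ref{two} applies to no field. We
show that $\A$ has finite transcendence degree.

Suppose first that some coordinate $f=\gamma_r$ satisfies no algebraic differential
equation over $\C(y)$, and consider the field $\C(y,f,\partial f,\partial^2f,\dots)$. If an
element $F$ of this field is not in $\C(y)$, and $\partial^kf$ is the highest derivative
that it involves, then $\partial F$ involves $\partial^{k+1}f$. If $F\in\C(y)$, then
$\partial F\in\C(y)$. So no nonzero combination of $f$ and $f^2$ is a derivative, and Lemma
\ref{two} applies, contrary to our assumption. Consequently, the differential field $K$
generated by $\C$ and the $\gamma_r$ has finite transcendence degree.

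Let $\A_0:=\A\cap K$ and $\Omega_0:=\sum_r\A_0\,\partial\gamma_r\subset K\cap\Omega$. The
image of $\Omega_0$ in $K/\partial K$ is spanned by one element $\eta\in\Omega_0$, possibly
zero. Let $\theta\in\A$ be a primitive of $\eta$. Any $f\in\Omega_0$ can be written
$f=\partial F+c\eta$ with $F\in K$ and $c\in\C$. As $\partial F\in\Omega$, we have
$F\in\A_0$, and
$$
\theta^kf=\partial\Bigl(\theta^kF+\frac{c\,\theta^{k+1}}{k+1}\Bigr)-k\,\theta^{k-1}F\eta,
\qquad F\eta\in\Omega_0 .
$$
By induction on $k$, the primitives of the elements of $\theta^k\Omega_0$ lie in
$\A_0[\theta]$. This algebra contains $1$ and is thus stable under integration against each
$d\gamma_r$. Hence $\A=\A_0[\theta]\subset K(\theta)$, and the theorem follows.

\medskip

For algebraic arcs, the dividing line is the same as in Siegel's theorem on integral
points.

\begin{theo}\label{alg}
Let $\gamma$ be a monotone analytic path whose Zariski closure $Z\subset\C^d$ is a curve.
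If $Z$ has geometric genus zero and at most two places at infinity, then $\gamma$ has
polynomial length. Otherwise, it has exponential length.
\end{theo}

The curve $Z$ is irreducible since $\gamma$ is analytic, and $K=\C(Z)$ is a differential
subfield of $\mathcal M$. Let $\tilde Z$ be the normalization of $Z$ and $\mathcal O$ its
ring of regular functions. If $\tilde Z$ has genus $\mathsf g$ and $s\ge1$ places at
infinity, its regular differential forms modulo $d\mathcal O$ form a space $H^1$ of
dimension $2\mathsf g+s-1$.

Assume first that this dimension is at least two. The ring $\C[Z]$, which is contained in
$\A$, contains a nonzero ideal of $\mathcal O$, namely the conductor. Hence $\C[Z]\,dy$
contains every regular form which vanishes to a sufficiently high order on a certain finite
subset of $\tilde Z$. Since an element of $\mathcal O$ can be given arbitrary finite jets on
a finite set, every class of $H^1$ contains such a form. We can thus find
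$f_1,f_2\in\C[Z]$ such that $f_1\,dy$ and $f_2\,dy$ are independent in $H^1$. A rational
function with a regular differential is regular, so $f_1$ and $f_2$ are independent modulo
$\partial K$. Lemma \ref{two} applies.

In the remaining cases, $\mathcal O=\C[\zeta]$ or $\mathcal O=\C[\zeta,\zeta^{-1}]$. The
elements of $\mathcal O$ are integral over $\C[Z]$, hence holomorphic along $[0,1]$. As
$\gamma$ is real, complex conjugation of functions on $[0,1]$ is an antilinear automorphism
of $\mathcal O$.

If $\mathcal O=\C[\zeta]$, this forces $\bar\zeta=a\zeta+b$. Then $\zeta(t)$ moves on a
line, and $\zeta$ is an affine function of a real analytic function $u(t)$. If
$\mathcal O=\C[\zeta,\zeta^{-1}]$, it forces $\bar\zeta=a\zeta^{\pm1}$. Then $\zeta(t)$
moves on a ray or on a circle, and $\zeta=ce^{u}$ or $\zeta=ce^{iu}$ with $u(t)$ real.

In all cases $\gamma=\Gamma\circ u$, where the coordinates of $\Gamma$ are exponential
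polynomials. The signature of $\gamma$ is that of $\Gamma$ between $u(0)$ and $u(1)$, and
Theorem \ref{exppoly} completes the proof.

\medskip

For example, monotone arcs of conics have polynomial length. Those of smooth cubics have
exponential length, and so does $(t,1/(1+t^2))$, which has three places at infinity.

For the Gaussian path $(t,\theta)$ with $\theta=e^{-t^2}$, take $K=\C(t,\theta)$. A
primitive in $K$ of $c_1\theta+c_2\theta^2$ would be a Laurent polynomial
$\sum a_k(t)\theta^k$ with $a_k'-2kt\,a_k=c_k$ for $k=1,2$. As in Liouville's classical
argument, this equation has no rational solution unless $c_k=0$. The length is exponential
by Lemma \ref{two}.

Exponential polynomials, up to a change of parameter, are the only monotone analytic paths
that we know for which $\A$ has finite transcendence degree. If there are no others,
Theorems \ref{exppoly} and \ref{trdeg} extend the alternative of Theorem \ref{alg} to all
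monotone analytic paths. We leave this question open.

\end{document}
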